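\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\gs}{\sigma}
\newcommand{\sub}{\subseteq}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mn}{\medskip\noindent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\Win}{Win}
\DeclareMathOperator{\disc}{disc}

\title{Entropy thresholds for uniform suborders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much entropy a random permutation $\gs$ of $n$ elements must have before some $k$ of the elements are forced to appear in nearly uniform order.

\mn
\textbf{Theorem.} Fix $k$ and $\eps$, and suppose that on every $k$-set the order induced by $\gs$ is $\eps$-far from uniform. Then $H(\gs)\le(1-\vt)\log n!+O(n)$, where $\vt=\eps^2/(6k^3k!)$. If $\gs$ is a uniform linear extension of a poset, then $H(\gs)\le(1/2-\vt/8)\log n!+O(n)$.

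\mn
The $k!$ in the first bound is optimal up to a polynomial factor, and the $1/2$ in the second is optimal. For $k=2$ the first bound is a polynomial form of the Leighton--Moitra conjecture, proved by Acan, Devlin and Kahn. We also disprove conjectures of Aires and Kahn on the entropy, height and width that force such $k$-sets in a poset, and prove their conjectured bound on the variance of an element.
\end{abstract}

\section{Introduction}\label{Intro}

Logarithms are natural, and $H(\cdot)$ is the corresponding entropy. Let $\gs$ be a random permutation of an $n$-set $V$, that is, a random bijection $V\to[n]$ with an arbitrary law. Call $Y\sub V$ \emph{$\eps$-uniform} if the order that $\gs$ induces on $Y$ is within total variation distance $\eps$ of a uniformly random order. Our main results say how much entropy is compatible with the absence of such sets.

\begin{thm}\label{general}
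Fix $k\ge2$ and $\eps\in(0,1)$, and set $\vt=\eps^2/(6k^3k!)$. If no $k$-set is $\eps$-uniform, then
\[
H(\gs)\le(1-\vt)\log n!+O(n).
\]
\end{thm}

\begin{thm}\label{poset}
If in addition $\gs$ is uniform on the $e(P)$ linear extensions of a poset $P$, then
\[
H(\gs)=\log e(P)\le(1/2-\vt/8)\log n!+O(n).
\]
\end{thm}

\noindent
(So a large poset with at least $\sqrt{n!}$ linear extensions has $k$ elements whose $k!$ orders are almost equally likely.)

\medskip
For $k=2$ the hypothesis says that $\gs$ agrees with each arc of some tournament with probability greater than $1/2+\eps$. Leighton and Moitra \cite{LM}, motivated by the sorting of posets, conjectured that this costs a constant fraction of the entropy, and showed that it does for transitive tournaments. Acan, Devlin and Kahn \cite{ADK} proved the conjecture using regularity. Their fraction is $\exp[-\eps^{-O(1)}]$ in general and $\eps^2/8$ in the transitive case. Theorem~\ref{general} gives $\eps^2/96$ for every tournament. (We do not reach the linear dependence on $\eps$ suggested in \cite{ADK}.)

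For posets, the existence of a nearly uniform \emph{pair} is settled: Aires \cite{Aires} has proved the conjecture of Kahn and Saks \cite{KS} that large width is enough. He shows that large width yields one of two configurations, the first being a nearly uniform $k$-set. That alternative need not hold, and the question is what forces it. Aires and Kahn \cite[Thm.~1.5]{AK}, extending work of Koml\'os \cite{Komlos}, proved that width $\Omega(n)$ does, as do $\omega(\log n)$ minimal elements. They conjectured \cite[end of Sec.~2]{AK} that each of several much weaker conditions also suffices, among them
\begin{equation}\label{conditions}
\log e(P)=\omega(n),\qquad \text{height }o(n),\qquad \text{width }\omega(\sqrt n).
\end{equation}
The next result shows that none of these three is enough, and that Theorems~\ref{general} and~\ref{poset} locate the true thresholds.

\begin{thm}\label{examples}
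For each $k\ge3$, each of the following exists for infinitely many $n$.
\begin{itemize}
\item[\rm(a)] A random permutation with no $\frac14$-uniform $k$-set and
\[
H(\gs)\ge(1-16k^2/k!)\log n!-O(n).
\]
\item[\rm(b)] A poset with no $\frac16$-uniform $k$-set, height $O(n^\gamma)$, and
\[
\log e(P)\ge(1-\gamma)\log n!-O(n),
\]
where $\gamma=\gamma_k<1$ and $\gamma_k=1/2+O(1/\log k)$.
\item[\rm(c)] Provided $k$ exceeds an absolute constant, a poset with no $\frac16$-uniform $k$-set and width at least $\sqrt n\log^cn$, where $c>0$ is absolute.
\end{itemize}
\end{thm}

Thus the fraction of $\log n!$ that forces nearly uniform sets of every fixed size is exactly $1$ for arbitrary random permutations and exactly $1/2$ for posets. In the first setting, for fixed $\eps\le1/4$ and small $\delta$, the largest size guaranteed by entropy $(1-\delta)\log n!$ is within an additive constant of the solution of $k!=1/\delta$.

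Since $e(P)\le w^n$ for a poset of width $w$, any sufficient condition on width gives one on entropy. Part (c) shows that Theorem~\ref{poset} cannot be obtained in this way. Several familiar posets, such as square Young diagrams and random two-dimensional orders, have height and width of order $\sqrt n$, and so lie right at the threshold. For these the proof gives more.

\begin{cor}\label{tiling}
For each $k$ and $\eps$ there is a $c>0$ such that, in any poset of height at most $n^{1/2+c}$, all but $O(n^{1-c})$ elements can be partitioned into $\eps$-uniform $k$-sets.
\end{cor}

The factor $1/2$ comes from a correlation inequality (Lemma~\ref{sumrule}). That inequality also proves Conjecture~3.1 of \cite{AK}, for which we know of no earlier proof. Here $F$ is a uniform point of the order polytope of $P$, $t_x=\E F_x$, and $\Win(x)$ is the expected length of the interval available to $F_x$ when the other coordinates are fixed.

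\begin{thm}\label{variance}
For every poset $P$ and $x\in P$,
\[
\Var F_x\le32\,t_x(1-t_x)\Win(x)\le8\Win(x).
\]
\end{thm}

Section~\ref{Prelim} collects background. Theorem~\ref{general} is proved in Section~\ref{Proof}, and is applied in Section~\ref{Posets}, which contains the remaining positive results. The examples are in Section~\ref{Examples}.

\section{Preliminaries}\label{Prelim}

\noindent\emph{Usage}

Implied constants may depend on $k$ and $\eps$, except in the proof of Theorem~\ref{examples}(c). For a real random variable $Z$, $\|Z\|=(\E Z^2)^{1/2}$ and $\sd Z$ is the standard deviation. Differential entropy is denoted $h(\cdot)$.

Note that a subset of an $\eps$-uniform set is $\eps$-uniform. We will also use the fact that if $n_1+\cdots+n_r=n$, then
\begin{equation}\label{parts}
\textstyle\sum\log n_i!\ge n\log(n/r)-n.
\end{equation}

\mn
\emph{The order polytope}

For an $n$-element poset $P$, $\gs$ is always a uniform linear extension, and $F$ is a uniform point of the \emph{order polytope}
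\[
\{v\in[0,1]^P:\ v_x\le v_y\text{ whenever }x<y\}.
\]
This polytope has volume $e(P)/n!$ (see \cite{Stanley}). We may take
\begin{equation}\label{coupling}
F_x=U_{(\gs(x))},
\end{equation}
where $U_{(1)}<\cdots<U_{(n)}$ are the order statistics of independent uniform $U_1,\ldots,U_n\in[0,1]$, chosen independently of $\gs$. The moments of the beta distribution then give $t_x=\E\gs(x)/(n+1)$ and, with $\Delta=|\gs(x)-\gs(y)|$,
\begin{align}
(n+1)(n+2)\Var F_x&=\Var\gs(x)+(n+1)t_x(1-t_x),\label{var}\\
(n+1)(n+2)\|F_x-F_y\|^2&=\E[\Delta(\Delta+1)].\label{dist}
\end{align}

The polytope is closed under coordinatewise maximum and minimum. So by the continuous FKG inequality (see \cite{KR}),
\begin{equation}\label{FKG}
\text{\emph{any two increasing functions of $F$ have nonnegative covariance.}}
\end{equation}
(This use of FKG for linear extensions goes back to Shepp; see \cite{Shepp}.)

Let $A_x=\max_{y<x}F_y$ and $B_x=\min_{y>x}F_y$, where an empty maximum is $0$ and an empty minimum is $1$. Then $\Win(x)=\E[B_x-A_x]$. Given the other coordinates, $F_x$ is uniform on $[A_x,B_x]$, so
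\begin{equation}\label{win}
\E[B_x-F_x]=\Win(x)/2\quad\text{and}\quad\|F_x-F_y\|\ge\Win(x)/4\ \text{ for }y\ne x.
\end{equation}

\mn
\emph{Log-concavity}

A nonconstant affine function $Z$ of $F$ has a log-concave density, and such a density is bounded by $1/\sd Z$ \cite[Thm.~5.1 and Lemma~5.5]{LV}.

\begin{lemma}\label{lc}
For such a $Z$ and any $a>0$,
\[
{\rm(a)}\ \ \E(Z-\E Z)^+\ge(\sd Z)/8,\qquad{\rm(b)}\ \ \pr(|Z|\le a\|Z\|)\le3a^{2/3}.
\]
\end{lemma}

\begin{proof}
Let $\tau=\sd Z$. The density bound gives $\E|Z-\E Z|\ge\tau/4$, which is (a). For (b) we may assume $\|Z\|=1$ and $a\le1/3$. The probability is at most $2a/\tau$. It is also at most $4\tau^2$: this is trivial if $\tau>1/2$, and otherwise follows from Chebyshev's inequality, since $|\E Z|\ge\sqrt3/2$. So it is at most $(2a/\tau)^{2/3}(4\tau^2)^{1/3}<3a^{2/3}$.
\end{proof}

\section{Proof of Theorem~\ref{general}}\label{Proof}

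\noindent\emph{Sketch and relation to} \cite{ADK}

A permutation is determined by the orders it induces on two halves of $V$, together with the way the halves interleave. It is therefore enough to find, in every large set, two halves whose interleaving has noticeably less than full entropy. This is the scheme used for transitive tournaments in \cite{LM} and \cite[Sec.~4]{ADK}, following Fernandez de la Vega \cite{dlV}. There the halves are supplied by the tournament.

Here we take the bisection whose halves are least evenly mixed by $\gs$. If even these halves were well mixed, then resampling one element of a random $k$-tuple would hardly change the law of its order. That law would be nearly independent of the tuple, and so, by symmetry, nearly uniform.\qed

\bigskip
For $n$ even, a \emph{bisection} is a function $g:V\to\{\pm1\}$ with sum zero. Define the random variable
\[
\disc(g)=\frac1n\max_I\Big|\sum_{v\in I}g(v)\Big|,
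\]
where $I$ ranges over sets of elements that are consecutive in $\gs$.

\begin{lemma}\label{bisect}
If $n\ge2k^2/\eps$ is even and no $k$-set is $\eps$-uniform, then
\[
\lambda:=\max_g\E[\disc(g)^2]\ge\frac{\eps^2}{4k^3k!}.
\]
\end{lemma}

We first deduce the theorem. Take $g$ attaining the maximum. Let $w\in\{\pm1\}^n$ list the values of $g$ in the order $\gs$, and let $J=n\disc(g)$, which is a function of $w$. By Hoeffding's inequality and a union bound over intervals, at most $2n^2\,2^n\exp[-j^2/(2n)]$ words have $J=j$. Since $\lambda/2\ge\vt\log2$,
\[
H(w)=H(J)+H(w\mid J)\le n\log2-\frac{\E J^2}{2n}+O(\log n)\le(1-\vt)n\log2+O(\log n).
\]

Let $\Phi(n)$ be the supremum of the entropies permitted by the hypothesis of the theorem (zero if there are none). That hypothesis passes to induced orders. When $n$ is odd we set one element aside and record its position, at a cost of $\log n$. Thus for all $n\ge2$,
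\[
\Phi(n)\le2\Phi(\lfloor n/2\rfloor)+(1-\vt)n\log2+O(\log n),
\]
where bounded $n$ are absorbed in the error term. Now iterate $\lfloor\log_2n\rfloor$ times. The errors sum to $O(\sum_i2^i\log(n/2^i))=O(n)$, and Theorem~\ref{general} follows.\qed

\begin{proof}[Proof of Lemma~\ref{bisect}.]
Let $u_1,\ldots,u_k$ be independent uniform elements of $V$. For a permutation $\pi$ of $[k]$, consider the function of these elements given by
\[
p_\pi=\pr_\gs\big(\gs(u_{\pi(1)})<\cdots<\gs(u_{\pi(k)})\big).
\]
Write $\E_i$ for the average over $u_i$, and $\E_u=\E_1\cdots\E_k$. By symmetry $\E_up_\pi=\rho/k!$, where $\rho\ge1-\eps/4$ is the probability that the $u_i$ are distinct. When they are distinct we have $\sum_\pi|p_\pi-1/k!|>2\eps$. Hence
\begin{equation}\label{lower}
\sum_\pi\E_u|p_\pi-\E_up_\pi|\ge\rho\,(2\eps-(1-\rho))\ge\eps.
\end{equation}
On the other hand, $p_\pi-\E_up_\pi=\sum_i\E_1\cdots\E_{i-1}(p_\pi-\E_ip_\pi)$, so
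\begin{equation}\label{hybrid}
\E_u|p_\pi-\E_up_\pi|\le\sum_i\E_u|p_\pi-\E_ip_\pi|.
\end{equation}

Fix $\pi$, $i$ and the $u_j$ with $j\ne i$, and write $p(v)$ for the value of $p_\pi$ at $u_i=v$. Let $A$ be the event that the fixed elements are in the strict order prescribed by $\pi$. Then $p(v)=\pr_\gs(A\text{ and }v\in I)$, where $I$ is a set of consecutive elements that depends on $\gs$ but not on $v$.

Choose a bisection $g$ that is $+1$ on $n/2$ elements with the largest values of $p$. Then $n^{-1}\sum g(v)p(v)$ is the mean absolute deviation of $p$ from a median, which is at least half of its mean absolute deviation from its mean. By Cauchy--Schwarz,
\[
\E_i|p_\pi-\E_ip_\pi|\le\frac2n\sum_vg(v)p(v)\le2\,\E_\gs[\one_A\disc(g)]\le2\sqrt{\lambda\,\pr_\gs(A)}.
\]
The average of $\pr_\gs(A)$ over the $u_j$ is at most $1/(k-1)!$, again by symmetry. So each summand in \eqref{hybrid} is at most $2\sqrt{\lambda/(k-1)!}$, and \eqref{lower} gives $\eps\le2\sqrt{k^3k!\,\lambda}$.
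\end{proof}

\section{Back to posets}\label{Posets}

Say a subset of $P$ is \emph{$r$-separated} if $\|F_x-F_y\|\ge r$ for any two of its members. Put $\theta=\vt/4$, which is the constant of Theorem~\ref{general} for $k$ and $\eps/2$. Throughout this section, $X$ is a subset of $P$ containing no $\eps$-uniform $k$-set. Theorem~\ref{poset} and Corollary~\ref{tiling} both rest on the following bound, in which what matters is that $2/(1+\theta)<2$.

\begin{lemma}\label{packing}
For $0<r\le1$, every $r$-separated subset of $X$ has size $O(r^{-2/(1+\theta)})$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{poset}.]
Take $X=P$. List its elements as $x_1,\ldots,x_n$, choosing each $x_i$ ($i\ge2$) to maximize
\[
r_i:=\min_{j<i}\|F_{x_i}-F_{x_j}\|.
\]
The $r_i$ are nonincreasing, so $\{x_1,\ldots,x_i\}$ is $r_i$-separated. By the lemma, $r_i=O(i^{-(1+\theta)/2})$. If $j$ attains the minimum, then
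\[
h(F_{x_i}\mid F_{x_1},\ldots,F_{x_{i-1}})\le h(F_{x_i}-F_{x_j})\le\log(\sqrt{2\pi e}\;r_i),
\]
since a Gaussian has the largest entropy for a given second moment. Summing, and using $h(F_{x_1})\le0$, we get
\[
\log\frac{e(P)}{n!}=h(F)\le-\frac{1+\theta}2\log n!+O(n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{tiling}.]
Let $X$ be what remains after removing a maximal family of disjoint $\eps$-uniform $k$-sets. Put $c=\theta/6$ and $r=n^{-1/2-2c}$. By \cite[Thm.~2.9]{AK}, every antichain $A$ satisfies $\sum_{x\in A}\Win(x)\ge|A|^2/n$. So an antichain has at most $nr$ elements with $\Win(x)\le r$. Since $P$ is a union of at most $n^{1/2+c}$ antichains, it has at most $n^{1-c}$ such elements.

The other elements of $X$ are $(r/4)$-separated by \eqref{win}. By Lemma~\ref{packing} their number is $O(n^{(1+4c)/(1+6c)})=O(n^{1-c})$.
\end{proof}

To prove Lemma~\ref{packing} we treat elements of small and large variance separately. For the former we use Theorem~\ref{general}. The result is a quantitative relative of Koml\'os' pigeonhole principle \cite{Komlos} and of its extension to $k$-sets in \cite{AK}.

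\begin{lemma}\label{local}
Let $0<r\le s\le2$. If $S\sub X$ is $r$-separated and $\sd F_x\le s$ for all $x\in S$, then $|S|=O(s^{-1}(s/r)^{1/\theta})$.
\end{lemma}

\begin{proof}
After splitting $S$ into $O(1/s)$ classes, we may assume that $|t_x-t|\le s$ for some $t$ and all $x\in S$. We must then show that $N:=|S|=O((s/r)^{1/\theta})$.

Fix $\eta\in(0,1)$ with $3\eta^{2/3}\binom k2\le\eps/2$. For $x\in S$ let $F'_x=F_x+\xi_x$, where the $\xi_x$ are uniform on $[0,\eta r]$ and independent of each other and of $F$. Let $\gs'$ be the order of $S$ given by $F'$. The noise can reverse a pair only if $|F_x-F_y|\le\eta\|F_x-F_y\|$. So by Lemma~\ref{lc}(b), $\gs$ and $\gs'$ differ on a given $k$-set with probability at most $\eps/2$. Thus $\gs'$ has no $(\eps/2)$-uniform $k$-set, and Theorem~\ref{general} gives
\[
\log N!-H(\gs')\ge\theta N\log N-O(N).
\]

The left side is the relative entropy of $\gs'$ with respect to a uniform order. Independent Gaussians of mean $t$ and variance $s^2$ induce a uniform order. So, by the data processing inequality, the left side is at most the relative entropy of $F'$ with respect to such Gaussians, which is
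\[
-h(F')+\sum_{x\in S}\Big(\log(\sqrt{2\pi}\,s)+\frac{\|F'_x-t\|^2}{2s^2}\Big)\le N\log(s/r)+O(N).
\]
(We used $h(F')\ge h(F'\mid F)=N\log(\eta r)$ and $\|F'_x-t\|\le3s$.) Comparing the two bounds completes the proof.
\end{proof}

The proof of Lemma~\ref{local} would work in any convex body. The next statement is where the poset matters.

\begin{lemma}\label{sumrule}
For any $x\in P$, $S\sub P$ and $t\in(0,1)$,
\[
\sum_{y\in S}\Cov(F_x,\one_{\{F_y>t\}})\le t(1-t).
\]
\end{lemma}

\begin{proof}
All terms are nonnegative by \eqref{FKG}, so we may take $S=P$. Under \eqref{coupling}, $\sum_y\one_{\{F_y>t\}}=\sum_j\one_{\{U_j>t\}}$, which is independent of $\gs$. It therefore suffices to show that for each $i$,
\[
\Cov(U_{(i)},\one_{\{U_1>t\}})\le t(1-t)/n.
\]
The left side equals $t(1-t)\big(\E[U_{(i)}\mid U_1>t]-\E[U_{(i)}\mid U_1\le t]\big)$. Whatever $U_1$ is, $U_{(i)}$ lies between the $(i-1)$st and $i$th order statistics of $U_2,\ldots,U_n$ (taking the $0$th to be $0$ and the $n$th to be $1$). So both conditional expectations lie in $[(i-1)/n,i/n]$.
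\end{proof}

\begin{proof}[Proof of Lemma~\ref{packing}.]
We first show that an element of large variance has few close neighbors: if $\sd F_x=\tau$, then
\begin{equation}\label{ball}
|\{y:\|F_x-F_y\|\le\tau/16\}|\le4/\tau.
\end{equation}
Take $t=t_x$. When $\one_{\{F_x>t\}}\ne\one_{\{F_y>t\}}$ we have $|F_x-t|\le|F_x-F_y|$. So for $y$ as in \eqref{ball}, Lemma~\ref{lc}(a) gives
\[
\Cov(F_x,\one_{\{F_y>t\}})=\E[(F_x-t)\one_{\{F_y>t\}}]\ge\E(F_x-t)^+-\E|F_x-F_y|\ge\tau/16.
\]
Now \eqref{ball} follows from Lemma~\ref{sumrule}.

For $s\le1$, let $X_s=\{x\in X:s\le\sd F_x<2s\}$. A maximal $(s/16)$-separated subset of $X_s$ has size $O(1/s)$ by Lemma~\ref{local}, so \eqref{ball} gives $|X_s|=O(s^{-2})$. Summing over $s,2s,4s,\ldots$ shows that only $O(s^{-2})$ elements of $X$ have $\sd F_x\ge s$. Applying Lemma~\ref{local} to the others, we find that for any $s\in[r,1]$ an $r$-separated subset of $X$ has size
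\[
O\big(s^{-2}+s^{-1}(s/r)^{1/\theta}\big).
\]
Take $s=r^{1/(1+\theta)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{variance}.]
Let $t=t_x$, $T=\{y\le x:F_y>t\}$ and $M=|T|$. Then $M>0$ exactly when $F_x>t$. Lemma~\ref{sumrule}, with $S=\{y:y\le x\}$, gives
\begin{equation}\label{times}
\E[(F_x-t)^+M]=\Cov(F_x,M)\le t(1-t).
\end{equation}

Condition on a nonempty value of $T$ and on $(F_y:y\notin T)$. This fixes $B_x$, and $(F_y-t:y\in T)$ is uniform on a convex set $K\sub(0,\infty)^T$. Any $z\notin T$ that lies below a member of $T$ has $F_z\le t$, and so imposes no constraint. Hence $K$ is closed under multiplication by scalars in $(0,1]$.

In polar coordinates, a uniform point of $K$ is $\rho Z$, where $Z$ lies in the closure of $K$ and $\rho$ is independent of $Z$, with density $M\rho^{M-1}$ on $[0,1]$. Since $Z_x\le B_x-t$, the conditional mean $a$ of $F_x-t$ is at most $\frac M{M+1}(B_x-t)$. Equivalently, the conditional mean of $B_x-F_x$ is at least $a/M$. With \eqref{win} this gives (reading $0/0$ as $0$)
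\begin{equation}\label{over}
\E[(F_x-t)^+/M]\le\Win(x)/2.
\end{equation}
By Lemma~\ref{lc}(a), Cauchy--Schwarz, \eqref{times} and \eqref{over},
\[
(\Var F_x)/64\le\big(\E(F_x-t)^+\big)^2\le t(1-t)\Win(x)/2.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{examples}}\label{Examples}

\begin{proof}[Proof of {\rm(a)}.]
Put $m=k!/2$, $\eta=1/(4k^2)$ and $q=\lceil(e/\eta)^2\rceil$. Let $\mathcal C\sub[q]^m$ be a maximal set of words, any two of which agree in fewer than $\eta m$ places. With $a=\lceil\eta m\rceil$, the fraction of all words that agree with a given word in at least $a$ places is at most $\binom maq^{-a}\le q^{-a/2}$. So $|\mathcal C|\ge q^{\eta m/2}$.

Let $V=\mathcal C^L$, with $L$ large. Choose $W$ uniformly from $[m]$. Order the elements $u=(u_1,\ldots,u_L)$ of $V$ lexicographically by $(u_1(W),\ldots,u_L(W))$, breaking ties uniformly at random. Given $W$ there are at most $q^L\le n^{16k^2/k!}$ classes of tied elements, so \eqref{parts} gives the entropy bound.

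Given a $k$-set $Y$, let $j$ be the first coordinate in which its members do not all agree. Suppose first that their $j$th coordinates are distinct. Then with probability at least $1-\binom k2\eta>7/8$ the values $u_j(W)$ are distinct, in which case the order of $Y$ is determined by $W$. So some set of at most $k!/2$ orders has probability greater than $7/8$. Otherwise there are distinct $u,v,w\in Y$ with $u_j=v_j\ne w_j$. Then $w$ falls between $u$ and $v$ with probability at most $\eta\le1/36$, compared with $1/3$ in a uniform order. In neither case is $Y$ $\frac14$-uniform.
\end{proof}

The other two examples are built from chains by disjoint union ($+$) and ordinal sum ($\oplus$, the left summand lying below the right). We write $\gs^Q$, $F^Q$ and $t^Q_x$ for the quantities associated with a poset $Q$. Under either operation, a uniform extension induces uniform extensions of the summands. In a disjoint union, the restrictions of $F$ to the summands are independent uniform points of their order polytopes.

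Call a pair \emph{balanced} if each of its two orders has probability at least $1/3$. In a $\frac16$-uniform set every pair is balanced, so the set is an antichain, and
\begin{equation}\label{between}
\text{\emph{each member falls between any two others with probability at least $1/6$.}}
\end{equation}
If $Z$ takes each sign with probability at least $1/3$, then $\Var Z\ge(\E Z)^2/3$, so
\begin{equation}\label{balanced}
\|Z\|\le2\sd Z.
\end{equation}

\begin{proof}[Proof of {\rm(b)}.]
The construction is modeled on the graphs of Laakso \cite{Laakso}: we branch repeatedly, but never near an earlier branch point. Choose $b=2^\beta$ with $b<k\le2b$. Put $s=2^{11}b$ and $\ell=2\beta+12$, so that $2^\ell=2bs$. Let $R_j$ be a chain of size $2^j$ for $0\le j\le\ell$. With $*$ denoting the dual poset, define
\begin{align*}
S_j&=R_j\oplus R_j^*,\\
B_j&=S_j+\cdots+S_j&&(b\text{ copies}),\\
R_{j+1}&=R_j\oplus B_{j-\ell}\oplus\cdots\oplus B_{j-\ell}&&(s\text{ copies of }B_{j-\ell},\ j\ge\ell).
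\end{align*}
Then $|R_j|=2^j$, and $B_j$ is self-dual. So $S_j$ is an ordinal sum of points and \emph{blocks}, each block being a copy of some $B_i$ with $i<j$. Moreover,
\begin{equation}\label{margin}
\text{\emph{each block $B$ has at least $s|B|$ elements of $S_j$ on each side of it.}}
\end{equation}
Our examples are the $B_j$.

The height $a_j$ of $R_j$ satisfies $a_{j+1}=a_j+2sa_{j-\ell}$. So $a_j=O(\rho^j)$, where $\rho>1$ solves $\rho^\ell(\rho-1)=2^{\beta+12}$. This root lies in $(\sqrt2,2)$, whence $\rho^\ell<2^{\beta+14}$. Thus $B_j$ has height $O(|B_j|^\gamma)$, with $\gamma=\log_2\rho<\min\{1,1/2+4/\beta\}$. Ordering each of its levels arbitrarily and using \eqref{parts} gives the bound on $e(B_j)$.

Next we show by induction on $j$ that
\begin{equation}\label{blockvar}
\Var\gs^{B_j}(x)\le2b|B_j|\quad\text{for all }x\in B_j.
\end{equation}
Let $S$ be the copy of $S_j$ containing $x$, and let $m=|S|$. If $x$ lies in a block $B$ of $S$, then $\Var\gs^S(x)\le2b|B|\le m$, by induction and \eqref{margin}. Otherwise $\Var\gs^S(x)=0$. Applying \eqref{var} to both $B_j$ and $S$ gives $\Var\gs^{B_j}(x)\le b^2(\Var\gs^S(x)+m)\le2b^2m$, which is \eqref{blockvar}.

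Finally, suppose $j$ is least such that $B_j$ has a $\frac16$-uniform $k$-set $Y$. Then $Y$ is not contained in one copy of $S_j$, since it would then lie in a single block. As $k>b$, there are $x,y\in Y$ in the same copy $S$, and $z\in Y$ outside $S$. Since $x$ and $y$ are incomparable, they lie in the same block $B$. By \eqref{balanced} and \eqref{blockvar},
\[
\E|\gs^S(x)-\gs^S(y)|\le4\sqrt{2b|B|}.
\]
Let $N$ be the number of elements of $S$ that precede $z$. It is independent of $\gs^S$, and given $F_z$ it is binomial with $m$ trials. By Stirling's formula, $\pr(N=i)\le\min\{i,m-i\}^{-1/2}$. Given $\gs^S$, exactly $|\gs^S(x)-\gs^S(y)|$ values of $N$ put $z$ between $x$ and $y$, and by \eqref{margin} each of them has probability at most $(s|B|)^{-1/2}$. So $z$ falls between $x$ and $y$ with probability at most $4\sqrt{2b/s}=1/8$, contradicting \eqref{between}.
\end{proof}

\begin{proof}[Proof of {\rm(c)}.]
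In this proof all implied constants are absolute. We use two operations. The \emph{double} of $Q'$ is $Q'+Q'$. The \emph{staggered sum} of posets $Q',Q''$ of the same size $q$ is
\[
(Q'\oplus C)+(C\oplus Q''),\qquad\text{where $C$ is a chain of size }q+\lceil q^{2/3}\rceil.
\]
A poset produced by either operation is a \emph{node}. Its two summands are its \emph{branches}, and the two posets it was made from are its \emph{children}. (Doubling increases the ratio of squared width to size. Staggering roughly preserves that ratio, and we use it to put successive doublings on very different scales.)

Let $K$ be a large constant integer, and let $P_0$ be a point. Given $P_{a-1}$, let $T_a$ be its double, and take a complete binary tree of depth $L=K^a$. At the leaf with address $e_1\cdots e_L$, put a copy of $T_a$ if $e_i\ne e_{i+1}$ for at least $L/4$ values of $i$, and a chain of size $|T_a|$ otherwise. At each internal vertex, put the staggered sum of the posets at its two children, with child $0$ playing the role of $Q'$. The poset at the root is $P_a$. These staggered sums and copies of $T_a$ are the nodes of \emph{stage} $a$.

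For large $K$, at least $9/10$ of the leaves carry $T_a$. A staggered sum has size $4q(1+O(q^{-1/3}))$, and the product of these error factors converges. So, with $\Lambda=K+\cdots+K^a$, the size of $P_a$ is $O(2^a4^\Lambda)$ and its width is at least $(1.8)^a2^\Lambda$. Since $1.8>\sqrt2$ and $\log|P_a|=O(K^a)$, the width is as claimed.

\medskip
Now fix one of these posets, $P$, and set $D(x,y)=(n+1)(n+2)\|F_x-F_y\|^2$. For a node $Q$ of size $2m$ and $x\in Q$, define
\begin{gather*}
\mu_Q=\frac{(2m+1)(2m+2)}{(m+1)(m+2)}\in[2,4),\qquad
\Pi_Q=\prod_{N\supsetneq Q}\mu_N,\qquad
\kappa_Q=\Pi_Q\mu_Q|Q|/4,\\
r_Q(x)=\kappa_Q\,t_x^Q(1-t_x^Q),\qquad
R_Q(x)=\sum_{x\in N\sub Q}r_N(x),
\end{gather*}
where $N$ runs over nodes. Applying \eqref{var} to $Q$ and to the branch $S$ containing $x$ gives
\[
\Var\gs^Q(x)=\mu_Q\big[\Var\gs^S(x)+t_x^Q(1-t_x^Q)|Q|/4\big].
\]
By induction $\Pi_Q\Var\gs^Q(x)=R_Q(x)$, and then by \eqref{var},
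\begin{equation}\label{nodevar}
\Pi_Q|Q|^2\Var F_x^Q\asymp R_Q(x).
\end{equation}
Similarly, \eqref{dist} gives $D(x,y)\asymp\Pi_Q|Q|^2\|F_x^Q-F_y^Q\|^2$ for $x,y\in Q$. So if $x,y$ are balanced and lie in different branches of $Q$, then independence, \eqref{balanced} and \eqref{nodevar} yield
\begin{equation}\label{split}
D(x,y)\asymp R_Q(x)+R_Q(y).
\end{equation}

If the node $Q'$ is a child of $Q$, then $\kappa_{Q'}/\kappa_Q=\mu_{Q'}|Q'|/|Q|$. This is at most $1$ when $Q$ is a staggered sum, and at most $2$ when $Q$ is a double. Since $r_Q\le\kappa_Q/4$, induction gives
\begin{equation}\label{upperR}
R_Q\le3K^{a-1}\kappa_Q\ \text{ if $Q$ is a copy of $T_a$},\qquad R_Q\le K^a\kappa_Q\ \text{ if $Q$ has stage $a$}.
\end{equation}

For a lower bound, let $x$ lie in a copy $T$ of $T_a$ with address $e_1\cdots e_L$. Let $Q$ be the node at which the step $e_i$ is taken, and let $q$ be the size of its children. If $e_ie_{i+1}=01$, then the mean position of $x$ in its child of $Q$ is at least $(q+1)/2$. Since a branch of $Q$ has between $2q$ and $3q$ elements, $t_x^Q\in[1/6,1/2]$. The case $10$ is symmetric. In both cases $r_Q(x)\ge\kappa_Q/8\ge\kappa_T/8$. Hence
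\begin{equation}\label{lowerR}
R_N(x)\ge K^a\kappa_T/32\quad\text{for every double }N\supsetneq T.
\end{equation}

Next, in a staggered sum $Q$, elements $x,y$ of different children have $|t_x^Q-t_y^Q|=\Omega(|Q|^{-1/3})$. A node of stage $a\ge2$ has size at least $4^{K^{a-1}}$, so \eqref{nodevar} and \eqref{upperR} give $\Var F_x^Q=O(K|Q|^{-1}\log|Q|)$. By \eqref{balanced}, there is therefore a $k_0=k_0(K)\ge2$ such that
\begin{equation}\label{apart}
\text{\emph{no balanced pair meets both children of a staggered sum of size at least $k_0$.}}
\end{equation}

\medskip
Suppose now that $Y$ is a $\frac16$-uniform set of size $2^pk_0$, where $p$ is a large constant. For distinct $x,y,z\in Y$, \eqref{between} and Markov's inequality give
\[
\pr(|F_x-F_z|\le4\|F_x-F_y\|)\ge1/6-1/16.
\]
By Lemma~\ref{lc}(b), $D(x,z)=O(D(x,y))$. So there is a $D_0>0$ with
\begin{equation}\label{equi}
D(x,y)\asymp D_0\quad\text{for all distinct }x,y\in Y.
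\end{equation}
Likewise, if $x,y\in Y$ lie in a node $Q$, then $\pr(F_y^Q\le6t_x^Q)\ge1/3-1/6$, so $t_y^Q=O(t_x^Q)$. The same argument applies to $1-F^Q$, and thus
\begin{equation}\label{same}
r_Q(x)\asymp r_Q(y).
\end{equation}

Set $Y_0=Y$. For $i=1,\ldots,p$, let $Q_i$ be the smallest node containing $Y_{i-1}$. Since $Y_{i-1}$ is an antichain, it meets both branches of $Q_i$. Let $Y_i$ be the larger of the two parts, and let $y_i$ be a member of the other. Then $|Y_p|\ge k_0$. Fix $z\in Y_p$.

At most one of the $Q_i$ is a double. For if $Q_i$ and $Q_j$ were doubles with $i<j$, then \eqref{split}, \eqref{upperR} and \eqref{lowerR} would give $D(y_i,z)=\Omega(K)\,D(y_j,z)$. This contradicts \eqref{equi} when $K$ is large.

If $Q_i$ is a staggered sum, then the antichain $Y_i$ lies in one of its children. By \eqref{apart}, $y_i$ then lies in a copy of $C$, and so belongs to no smaller node. There are at least $p-3$ indices $i$ for which both $Q_i$ and $Q_{i+1}$ are staggered sums. For each of them, \eqref{split} and \eqref{same} give
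\[
D(y_i,y_{i+1})=O\Big(\sum_{Q_{i+1}\sub N\sub Q_i}r_N(z)\Big).
\]
Each node appears in at most two of these sums. Adding them, and using \eqref{equi} and \eqref{split}, we get
\[
(p-3)D_0=O(R_{Q_1}(z))=O(D(y_1,z))=O(D_0).
\]
This is impossible for large $p$, so $P$ has no $\frac16$-uniform set of size $2^pk_0$ or more.
\end{proof}

\end{document}
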